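\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}

\title{Non-nuclear abelian groups and the theorems of Bochner and L\'evy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a separable Fr\'echet space, both Bochner's theorem on positive definite functions and L\'evy's continuity theorem are equivalent to nuclearity. Banaszczyk extended the two theorems to all nuclear abelian groups. We prove that the converse fails for groups: there is a reflexive Polish abelian group that satisfies both theorems, embeds into the unitary group of a Hilbert space, and is not nuclear. The group is built from finite vector spaces by means of an extension theorem that forces approximate annihilators to be sparse in a group and in its dual at the same time.
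\end{abstract}

\section{Introduction}\label{sect:intro}

For an abelian topological group $G$, let $\hat G$ be the group of its continuous characters, with the compact-open topology. Radon probability measures $m$ on $G$ and $\lambda$ on $\hat G$ have the Fourier transforms
\[
\hat m(\chi)=\int_G\chi(x)\,dm(x),\qquad
\hat\lambda(x)=\int_{\hat G}\chi(x)\,d\lambda(\chi).
\]
We say that $G$ has the \emph{Bochner property} if every continuous positive definite function $\varphi$ on $G$ with $\varphi(0)=1$ is of the form $\hat\lambda$. It has the \emph{L\'evy property} if, for Radon probability measures $m,m_1,m_2,\ldots$ on $G$, pointwise convergence $\hat m_i\to\hat m$ implies weak convergence $m_i\to m$.

Locally compact abelian groups have both properties. A separable Fr\'echet space has the Bochner property if and only if it is nuclear, by theorems of Minlos \cite{Min} and Mushtari \cite{Mus}. Boulicaut \cite{Bou} proved the same for the L\'evy property. Banaszczyk \cite[7.1]{Ban1} introduced a class that contains the locally compact abelian groups as well as the nuclear spaces. A Hausdorff abelian group $G$ is \emph{nuclear} if for every neighborhood $U$ of $0$ and all $c,m>0$, there are symmetric convex subsets $X,Y$ of a real vector space with Kolmogorov widths $d_k(X,Y)\le ck^{-m}$ for all $k\geq 1$, a subgroup $K$ of that space, and a homomorphism $h\colon K\to G$ such that $h(K\cap X)$ is a neighborhood of $0$ and $h(K\cap Y)\subseteq U$. He proved:

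\begin{theorem}[{\cite[7.5, 12.1]{Ban1}, \cite{Ban2}}]\label{thm:Ban}
Every subgroup of a nuclear group is nuclear. Every nuclear group has the Bochner property and the L\'evy property.
\end{theorem}

This raises the converse problem: do the two theorems characterize nuclearity among Polish abelian groups, as they do among separable Fr\'echet spaces? In the positive direction, Stegli\'nski \cite{Ste} showed that every non-nuclear metrizable locally convex space has a closed subgroup $K$ such that $(\operatorname{span}K)/K$ fails the Bochner property. The Bochner property alone can hold for a degenerate reason. If $X$ is a convergent sequence together with its limit, then by Solecki's classification \cite{Sol}, every continuous unitary representation of $C(X,\mathbb T)$ is a sum of characters. That group has too few positive definite functions to determine its topology, and it fails the L\'evy property even for point masses. The real question therefore concerns groups with both properties, and to the best of our knowledge it has remained open.

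In this paper, we answer it in the negative. Our main results are Theorems~\ref{thm:main}--\ref{thm:sub}, which are proved in section~\ref{sect:group}.

\begin{theorem}\label{thm:main}
There is a Polish abelian group $G$ that has the Bochner property and the L\'evy property, but is not nuclear. Moreover, $G$ is Pontryagin reflexive, and it is topologically isomorphic to a closed subgroup of the unitary group of $\ell^2$ with the strong operator topology.
\end{theorem}

The usual stronger forms of the two theorems do not restore the converse.

\begin{theorem}\label{thm:strong}
The group $G$ of Theorem~\ref{thm:main} can be chosen so that:
\begin{enumerate}
\item[\rm(a)] a set of Radon probability measures on $\hat G$ is uniformly tight whenever their Fourier transforms are equicontinuous at $0$;
\item[\rm(b)] if $\lambda,\lambda_1,\lambda_2,\ldots$ are Radon probability measures on $\hat G$ and $\hat\lambda_i\to\hat\lambda$ pointwise, then $\lambda_i\to\lambda$ weakly.
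\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sub}
The same group $G$ has a closed subgroup that has the L\'evy property but not the Bochner property.
\end{theorem}

In particular, the Bochner property does not pass to closed subgroups, even within the unitary group.

\bigskip

To describe the method, let $D$ be a countable dense subgroup of $G$. A positive definite function on $D$ is represented by a measure on the compact dual of the discrete group $D$. One has to show that this measure lives on the subgroup of continuous characters. As in the proof of Minlos' theorem, it suffices that every neighborhood of $0$ carry a measure $\nu$ such that a character that is small on average over $\nu$ is small \emph{everywhere} on some smaller neighborhood. The L\'evy property calls for the same implication with the roles of points and characters exchanged. For a finite group, either implication alone can be arranged by adding random points or random characters. The difficulty is that arranging one destroys the other.

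In section~\ref{sect:ext}, we prove an extension theorem that obtains the second implication while retaining the first. Its proof borrows ideas from probabilistically checkable proofs: the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, the tensor encoding of Arora et al.\ \cite{ALMSS}, and the short integer combinations of local assignments of Dinur, Kindler, Raz and Safra \cite{DKRS}. No result of these papers is needed. In section~\ref{sect:chains}, the extension theorem is iterated to produce long chains of neighborhoods in finite groups. In section~\ref{sect:group}, these chains are assembled into the group $G$.

\section{Sparse extensions}\label{sect:ext}

\begin{convention}
Throughout, $q\ge5$ is a prime and $\F=\mathbb Z/q\mathbb Z$. A \emph{space} is a finite-dimensional vector space over $\F$, and $V^*$ is the linear dual of $V$. For $c\in\F$, we write $|c|$ for the least absolute value of an integer representing $c$, and we put
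\[
\|c\|=|c|/q,\qquad e(c)=\exp(2\pi ic/q),\qquad I(s)=\{c\in\F\mid \|c\|\le s\}.
\]
A \emph{lazy sign} is a random variable that takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.
\end{convention}

For finite positive measures $\mu$ on $V^*$ and $\nu$ on $V$, and for $x\in V$ and $\theta\in V^*$, put
\[
\|x\|_\mu^2=\int\|y(x)\|^2\,d\mu(y),\qquad
|x|_\mu=\max_{y\in\supp\mu}\|y(x)\|,\qquad
\|\theta\|_\nu^2=\int\|\theta(x)\|^2\,d\nu(x).
\]
The functions $\|\cdot\|_\mu$ and $|\cdot|_\mu$ are even and subadditive, and $\|x\|_\mu\le\mu(V^*)^{1/2}|x|_\mu$. One has
\begin{equation}\label{eq:cos}
8\|c\|^2\le1-\re e(c)\le2\pi^2\|c\|^2 .
\end{equation}
Hence, for every $\F$-valued random variable $\xi$,
\begin{equation}\label{eq:bias}
\E\|\xi\|^2\le1/40\quad\Longrightarrow\quad\re\E e(\xi)>1/2 .
\end{equation}
We also use Hoeffding's inequality \cite{Hoe}: the average of $n$ independent $[0,1]$-valued random variables deviates from its mean by at least $\gamma$ in a prescribed direction with probability at most $\exp(-2n\gamma^2)$. The next two lemmas are standard.

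\begin{lemma}\label{lem:sparse}
Let $\xi_1,\ldots,\xi_N$ be independent, with $\xi_i$ uniform on $I(s_i)$, where $1/q\le s_i<1/2$. If $c_i\in\F$ and $\E\|\sum c_i\xi_i\|^2\le1/40$, then $\sum s_i^2|c_i|\le1$.
\end{lemma}

\begin{proof}
By (\ref{eq:bias}), the real numbers $D_i=\E e(c_i\xi_i)$ have product greater than $1/2$, so $|D_i|>1/2$ for every $i$. Fix $i$ with $c_i\ne0$, and put $h=\lfloor s_iq\rfloor\ge1$ and $u=\|c_i\|$. Then
\[
D_i=\frac{\sin((2h+1)\pi u)}{(2h+1)\sin\pi u}.
\]
Since $\sin\pi u\ge2u$, it follows that $(2h+1)u<1$, and so $D_i>0$. Furthermore, $\|c_i\xi_i\|=|\xi_i|u$ and $\E|\xi_i|^2=h(h+1)/3\ge(s_iq)^2/6$. By (\ref{eq:cos}),
\[
D_i\le1-\tfrac43s_i^2|c_i|^2\le\exp(-s_i^2|c_i|).
\]
Multiplying these inequalities gives the statement.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $B$ be a bilinear form of rank $\rho$ on a product of two spaces, and let $u,u'$ be independent uniform elements of these spaces. Then $\E e(B(u,u'))=q^{-\rho}$, and for all $\F$-valued functions $f$ and $g$,
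\[
|\E e(B(u,u')+f(u)+g(u'))|\le q^{-\rho/2}.
\]
\end{lemma}

\begin{proof}
The first expectation is the probability that $B(\cdot,u')=0$. By the Cauchy--Schwarz inequality, the squared modulus of the second one is at most $\E_u|\E_{u'}e(B(u,u')+g(u'))|^2$. Expanding the square bounds this by the probability that $B(\cdot,u'-u'')=0$, where $u''$ is an independent copy of $u'$.
\end{proof}

The following extension theorem is the main tool of the paper. It is essential that the constants in it depend neither on $q$ nor on $s$.

\begin{theorem}\label{thm:ext}
Let $V$ be a space, $V_0$ a subspace, and $\nu$ a probability measure on $V$. Let $0<\beta\le1/2$ and $1/q\le s<1/2$. Then there are a space $V^+\supseteq V_0$, a linear map $\pi\colon V^+\to V$ that is the identity on $V_0$, a probability measure $\nu^+$ on $V^+$, and a measure $\mu^+$ of mass $240$ on $(V^+)^*$, supported on functionals that vanish on $V_0$, such that:
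\begin{enumerate}
\item[\rm(a)] if $z\in\supp\nu^+$, then $\pi(z)\in\{0\}\cup\supp\nu$ and $|z|_{\mu^+}\le3s$;
\item[\rm(b)] if $z\in V^+$ and $\|z\|_{\mu^+}\le1$, then $\pi(z)$ is the sum of an element of $V_0$ and at most $s^{-2}$ elements of $\pm\supp\nu$;
\item[\rm(c)] if $\theta\in(V^+)^*$ and $\|\theta\|_{\nu^+}\le\beta/10$, then $\theta$ agrees on $V_0$ with some $\chi\in V^*$ such that $\|\chi\|_\nu\le\beta$.
\end{enumerate}
\end{theorem}

Before proving Theorem~\ref{thm:ext}, we choose parameters and establish one more lemma. Put $t=\lfloor s^{-2}\rfloor$, and fix $k$ so large that
\begin{equation}\label{eq:k}
q^{2tk}\exp(-k^2\beta^4/32)\le1/8 .
\end{equation}
The indices $a,b$ range over $\{1,\ldots,k\}$.

Let $\Phi$ be the space of all functions $\F^k\times\F^k\to\F$. Let $w_{ab}$ be the pair formed by the $a$-th and the $b$-th standard basis vectors, and let $\Phi_0$ consist of the functions that vanish at every $w_{ab}$. A \emph{test} is a functional on $\Phi$ of one of the forms
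\[
f\mapsto f(\xi+\eta,\xi')-f(\xi,\xi')-f(\eta,\xi'),\qquad
f\mapsto f(\xi,\xi'+\eta)-f(\xi,\xi')-f(\xi,\eta).
\]
Since $\F$ is a prime field, the common kernel of the tests is the space of bilinear forms, which meets $\Phi_0$ trivially. Thus, if $\tau$ is a uniformly random test, then
\[
\gamma(f)=\tfrac12\big(1+\re\E e(\tau(f))\big)
\]
lies in $[0,1)$ for each of the finitely many non-zero $f\in\Phi_0$. Fix an integer $T$ such that $\gamma(f)^T\le1/2$ for all of them.

Let $n$ be a large integer. Asymptotic notation refers to $n\to\infty$, with all the data above fixed. Put $r=\lfloor\sqrt n\rfloor$ and $Q=(V\oplus\F^r)/V_0$, and denote the class of $(x,\kappa)$ in $Q$ by $[x,\kappa]$. Note that $|Q|=q^{O(\sqrt n)}$. Let $L$ be the field with $q^n$ elements, and let $\omega\colon L\otimes_\F L\to Q$ be the multiplication map followed by a linear surjection $L\to Q$. Set
\[
P=\{(v,x,\kappa)\in(L\otimes L)\oplus V\oplus\F^r\mid\omega(v)=[x,\kappa]\},
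\]
and identify $x\in V_0$ with $(0,x,0)\in P$.

A \emph{frame} consists of $u_a,u_b'\in L$, $x_{ab}\in\{0\}\cup\supp\nu$ and $\kappa_{ab}\in I(s)^r$ such that
\[
p_{ab}:=(u_a\otimes u_b',x_{ab},\kappa_{ab})\in P\qquad\text{for all }a,b.
\]
For $\vartheta\in P^*$, the frame is \emph{$\vartheta$-flat} if there is a $k\times k$ matrix $R$ over $\F$ of rank at most $t$ such that
\begin{equation}\label{eq:flat}
k^{-2}\sum_{a,b}\|\vartheta(p_{ab})-R_{ab}\|^2\le\beta^2/8 .
\end{equation}

\begin{lemma}\label{lem:frames}
For large $n$, there is a family of frames, labeled by superscripts $j\in J=\{1,\ldots,n^3\}$, with the following properties.
\begin{enumerate}
\item[\rm(a)] If $S\subseteq J$ and $|S|\le T$, then the vectors $u_a^j$ with $j\in S$ are linearly independent over $\F$, and so are the vectors $u_b'^j$ with $j\in S$.
\item[\rm(b)] If $|S|\le T$ and $\kappa=\sum_{j\in S}\sum_{a,b}c_{ab}^j\kappa_{ab}^j$ satisfies $r^{-1}\sum_{i=1}^r\|\kappa_i\|^2\le1/80$, then $\sum|c_{ab}^j|\le s^{-2}$.
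\item[\rm(c)] If $\vartheta\in P^*$ and at least half of the frames are $\vartheta$-flat, then $\vartheta$ agrees on $V_0$ with some $\chi\in V^*$ such that $\|\chi\|_\nu\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard functionals on $L\otimes L$ as bilinear forms on $L$. If $0\ne\psi\in Q^*$, then $\psi\omega$ has rank $n$, because $L$ is a field. Call a form $\Theta$ \emph{reduced} if it has the least rank among the forms $\Theta+\psi\omega$, $\psi\in Q^*$. For such $\Theta$ and $\psi\ne0$, the rank of $\Theta+\psi\omega$ is at least $\max(\rank\Theta,n-\rank\Theta)$. Hence
\begin{equation}\label{eq:rank}
\rank(c\Theta+\psi\omega)\ge n/2\qquad(c\in\F,\ \psi\ne0).
\end{equation}

Let $\Theta$ be reduced. For the moment, let the $u_a$ and $u_b'$ be independent and uniform in $L$, and consider the matrices $A=(\Theta(u_a\otimes u_b'))$ and $Z=(\omega(u_a\otimes u_b'))$. If $c_{ab}\in\F$, and $\psi_{ab}\in Q^*$ are not all zero, then $\sum(c_{ab}A_{ab}+\psi_{ab}(Z_{ab}))$ is a bilinear form on $L^k\times L^k$. By (\ref{eq:rank}), one of its blocks has rank at least $n/2$. Thus Lemma~\ref{lem:bilinear} and Fourier inversion give
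\[
\big|\Pr(A=A_0,Z=Z_0)-|Q|^{-k^2}\Pr(A=A_0)\big|\le q^{-n/2}
\]
for all $A_0$ and $Z_0$. There are only $q^{k^2}$ matrices $A_0$, and $|Q|^{k^2}=q^{O(\sqrt n)}$. Therefore, uniformly in $\Theta$, $A_0$ and $Z_0$,
\begin{equation}\label{eq:indep}
\begin{aligned}
\Pr(Z=Z_0)&=(1+o(1))|Q|^{-k^2},\\
\Pr(A=A_0\mid Z=Z_0)&=\Pr(A=A_0)+o(1).
\end{aligned}
\end{equation}

Define a random frame as follows. Choose all $x_{ab}$ and $\kappa_{ab}$ independently, the former with law $\frac12(\nu+\delta_0)$ and the latter uniformly in $I(s)^r$. Then choose $((u_a),(u_b'))$ uniformly among the solutions of $Z=([x_{ab},\kappa_{ab}])$. Solutions exist by (\ref{eq:indep}). Take $n^3$ independent random frames. We show that each of (a)--(c) fails with probability $o(1)$.

(a) By (\ref{eq:indep}), the law of $((u_a),(u_b'))$ in a random frame has density at most $2|Q|^{k^2}$ with respect to the uniform law. At most $Tk$ independent uniform vectors of $L$ are linearly dependent with probability at most $q^{Tk-n}$. So (a) fails with probability at most
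\[
(n^3+1)^T(2|Q|^{k^2})^T\cdot2q^{Tk-n}=o(1).
\]

(b) Fix $S$ and coefficients with $\sum|c_{ab}^j|>s^{-2}$. The $r$ variables $\|\kappa_i\|^2$ are independent, and their means exceed $1/40$ by Lemma~\ref{lem:sparse}. Their average is therefore at most $1/80$ with probability at most $\exp(-2r/80^2)$. The number of choices of $S$ and of the coefficients is bounded by a polynomial in $n$.

(c) Fix $\vartheta\in P^*$ for which the conclusion of (c) is false. Extend it to the ambient space, writing
\[
\vartheta(v,x,\kappa)=\Theta(v)+\chi(x)+\chi'(\kappa).
\]
Adding $\psi\omega(v)-\psi([x,\kappa])$ does not change this expression on $P$, so we may take $\Theta$ reduced. Since $\chi$ agrees with $\vartheta$ on $V_0$, we have $\|\chi\|_\nu>\beta$. Consequently, for every $c\in\F$,
\begin{equation}\label{eq:spread}
\E\|\chi(x_{ab})-c\|^2=\frac12\int\big(\|\chi(x)-c\|^2+\|c\|^2\big)\,d\nu(x)\ge\frac{\|\chi\|_\nu^2}4>\frac{\beta^2}4 .
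\end{equation}
In a random frame, $\vartheta(p_{ab})=A_{ab}+\chi(x_{ab})+\chi'(\kappa_{ab})$. By (\ref{eq:indep}), the joint law of $A$, $(x_{ab})$ and $(\kappa_{ab})$ is within $o(1)$, in total variation, of a law under which these three arrays are independent and the last two have their original distributions. The error is uniform in $\vartheta$.

Under the latter law, condition on $A$ and $(\kappa_{ab})$. By (\ref{eq:spread}) and Hoeffding's inequality, a given matrix $R$ satisfies (\ref{eq:flat}) with probability at most $\exp(-k^2\beta^4/32)$. There are at most $q^{2tk}$ matrices of rank at most $t$. By (\ref{eq:k}), a random frame is thus $\vartheta$-flat with probability at most $1/8+o(1)\le1/4$. Hence the probability that at least half of the frames are $\vartheta$-flat is at most $\exp(-n^3/8)$. As $|P^*|=q^{O(n^2)}$, summing over $\vartheta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
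Fix frames as in Lemma~\ref{lem:frames}. Put $V^+=P\oplus\Phi_0^J$, write its elements as $z=(v,x,\kappa,(f_j)_{j\in J})$, and set $\pi(z)=x$.

For $f\in\Phi$, let $\bar f(\xi,\xi')=\sum_{a,b}f(w_{ab})\xi_a\xi_b'$, so that $f-\bar f\in\Phi_0$. Define linear maps $\iota_j\colon\Phi\to V^+$ as follows: the $P$-component of $\iota_j(f)$ is $\sum_{a,b}f(w_{ab})p_{ab}^j$, its $j$-th component in $\Phi_0^J$ is $f-\bar f$, and its other components are zero.

Let $\nu^+$ be the law of $\iota_j(f)$, where $j$ is uniform in $J$ and $f$ is chosen independently in one of two equally likely ways:
\begin{itemize}
\item $f$ is the indicator of $w_{ab}$, for a uniformly random pair $(a,b)$;
\item $f\in\Phi_0$, and its values at the remaining points are independent and uniform in $I(s)$.
\end{itemize}
In both cases, $f$ takes its values in $I(s)$.

Let $\mu^+$ be $80$ times the sum of the laws of the three random functionals
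\begin{align*}
y_1(z)&=\sum_{j\in J}\epsilon_j\tau_j(f_j),\\
y_2(z)&=(\ell\otimes\ell')(v)+\sum_{j\in J}f_j\big((\ell(u_a^j))_a,(\ell'(u_b'^j))_b\big),\\
y_3(z)&=\kappa_i .
\end{align*}
Here the $\epsilon_j$ are lazy signs, the $\tau_j$ are uniform tests, $\ell$ and $\ell'$ are uniform in $L^*$, and $i$ is uniform in $\{1,\ldots,r\}$, all independently. These functionals vanish on $V_0$.

(a) Let $z=\iota_j(f)$, with $f$ of one of the two kinds above. The $P$-component of $z$ is some $p_{ab}^j$ or $0$. Thus $\pi(z)\in\{0\}\cup\supp\nu$ and $\|y_3(z)\|\le s$. Tests vanish on $\bar f$, so $y_1(z)=\epsilon_j\tau_j(f)$ and $\|y_1(z)\|\le3s$. In $y_2(z)$, the first term cancels the contribution of $-\bar f$. Hence $y_2(z)$ is a value of $f$, and $\|y_2(z)\|\le s$.

(b) Suppose that $\|z\|_{\mu^+}\le1$, so that each of $y_1(z),y_2(z),y_3(z)$ has $\E\|\cdot\|^2\le1/80$. Put $S=\{j\mid f_j\ne0\}$. By (\ref{eq:bias}),
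\[
\prod_{j\in S}\gamma(f_j)=\E e(y_1(z))>1/2,
\]
and therefore $|S|\le T$.

For $j\in S$, let $L_j$ and $L_j'$ be the spans of the $u_a^j$ and of the $u_b'^j$. By Lemma~\ref{lem:frames}(a), there are decompositions
\[
L=L_0\oplus\bigoplus_{j\in S}L_j=L_0'\oplus\bigoplus_{j\in S}L_j'.
\]
Write $v=\sum v_{ii'}$, where $v_{ii'}\in L_i\otimes L_{i'}'$ and $i,i'\in S\cup\{0\}$. Suppose that $v_{ii'}\ne0$ for a pair that is not of the form $(j,j)$ with $j\in S$. The restrictions of $\ell$ and $\ell'$ to the summands are independent and uniform. Condition on all of them except $\ell|_{L_i}$ and $\ell'|_{L_{i'}'}$. The only term of $y_2(z)$ that involves both remaining variables is the non-zero bilinear form given by $v_{ii'}$. By Lemma~\ref{lem:bilinear}, $|\E e(y_2(z))|\le q^{-1/2}<1/2$, contrary to (\ref{eq:bias}).

It follows that $v=\sum_{j\in S}\sum_{a,b}c_{ab}^j\,u_a^j\otimes u_b'^j$ for some $c_{ab}^j\in\F$. An element of $P$ whose first coordinate is zero belongs to $V_0$. Hence, for some $x_0\in V_0$,
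\[
x=x_0+\sum c_{ab}^jx_{ab}^j,\qquad\kappa=\sum c_{ab}^j\kappa_{ab}^j .
\]
The bound on $y_3$ and Lemma~\ref{lem:frames}(b) give $\sum|c_{ab}^j|\le s^{-2}$, which proves (b).

(c) Suppose that $\|\theta\|_{\nu^+}\le\beta/10$. For each $j$, consider the two expectations of $\|\theta(\iota_j(f))\|^2$ that correspond to the two ways of choosing $f$. The average over $j$ of their sum is at most $\beta^2/50$. Thus, for at least half of the indices $j$, both are at most $\beta^2/25$.

Fix such a $j$, and write $\theta(\iota_j(f))=\sum_wc_wf(w)$, where $w$ ranges over $\F^k\times\F^k$. The bound on the first expectation says that $k^{-2}\sum\|c_{w_{ab}}\|^2\le\beta^2/25$. The bound on the second one and Lemma~\ref{lem:sparse} show that $c_w\ne0$ for at most $t$ points $w$ other than the $w_{ab}$. Since $\iota_j$ maps the function $(\xi,\xi')\mapsto\xi_a\xi_b'$ to $p_{ab}^j$, we obtain
\[
\theta(p_{ab}^j)=c_{w_{ab}}+\sum c_{(\xi,\xi')}\,\xi_a\xi_b',
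\]
where the sum runs over those at most $t$ points. This sum defines a matrix of rank at most $t$. So the $j$-th frame is $\theta|_P$-flat, and Lemma~\ref{lem:frames}(c) applies.
\end{proof}

\section{Application I: Chains in finite groups}\label{sect:chains}

In this section, we construct the finite pieces of the group $G$. For a probability measure $\nu$ on a space and a linear functional $\theta$, put $\hat\nu(\theta)=\int e(\theta(x))\,d\nu(x)$.

\begin{theorem}\label{thm:chain}
Let $M\ge2$ and $0<\varepsilon\le1/2$. There are a prime $q\geq5$, spaces $H_1\supseteq\cdots\supseteq H_M=\F^N$, and finite measures $\mu_m$ on $H_m^*$ such that the sets
\[
U_m=\{x\in H_m\mid\|x\|_{\mu_m}\le1\}
\]
have the following properties.
\begin{enumerate}
\item[\rm(a)] If $m<M$ and $x\in U_{m+1}$, then $\|x\|_{\mu_m}\le\varepsilon$.
\item[\rm(b)] If $m<M$, then there is a probability measure $\nu_m$ on $U_m$ such that $0\le\hat\nu_m\le1$, and every $\theta\in H_1^*$ with $\hat\nu_m(\theta)>1/2$ satisfies $\|\theta(x)\|\le\varepsilon$ for all $x\in U_{m+1}$.
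\item[\rm(c)] $U_M$ contains the standard basis of $\F^N$, and every element of $U_1\cap\F^N$ has at most $\varepsilon N$ non-zero coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $C=120\cdot4^M$ and $R=100^M$, and choose $\delta>0$ with
\begin{equation}\label{eq:delta}
3RM^2C^{1/2}\delta\le\varepsilon .
\end{equation}
Set $s_d=\delta^{20^d}$ for $d\ge0$. Then
\begin{equation}\label{eq:scales}
3s_{m-i}\,s_{m-l}^{-2}\le3s_{m-i}^{9/10}\le s_{l-i}^{1/2}\qquad(i<l\le m).
\end{equation}
Fix a prime $q\ge1/s_M$ and an integer $N\ge\varepsilon^{-1}s_{M-1}^{-2}$.

By downward induction on $m$, we construct $H_m$ together with measures $\mu_{m,1},\ldots,\mu_{m,m}$ on $H_m^*$, each of mass at most $120\cdot4^{M-m}-80\le C$, such that
\begin{equation}\label{eq:inv}
\|x\|_{\mu_{m,l}}\le1\quad\Longrightarrow\quad|x|_{\mu_{m,i}}\le(M-m+1)s_{l-i}^{1/2}\qquad(i<l\le m).
\end{equation}
The measure $\mu_m$ in the statement is $\mu_{m,m}$.

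For $m=M$, identify $\F^N$ with its dual, and let $\mu_{M,l}$ be $40$ times the uniform probability measure on $I(s_{M-l})^N$. If $\|x\|_{\mu_{M,l}}\le1$, then Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:base}
\sum_{a=1}^N|x_a|\le s_{M-l}^{-2}.
\end{equation}
Thus (\ref{eq:inv}) follows from (\ref{eq:scales}).

\medskip
\emph{The inductive construction.}
Suppose that $V_0:=H_{m+1}$ and its measures have been constructed. For $l\le m$, put $Y_l=\supp\mu_{m+1,l}$. Let $Z$ be the common kernel of the functionals in $Y_1\cup\cdots\cup Y_m$. Embed $V_0$ into
\[
V_1=Z\oplus\F^{Y_1}\oplus\cdots\oplus\F^{Y_m}
\]
by means of a projection onto $Z$ and the evaluations $x\mapsto y(x)$. Each $y\in Y_l$ is the restriction of a coordinate functional of $\F^{Y_l}$. Moving the mass of $y$ to that functional turns $\mu_{m+1,l}$ into a measure $\mu_l'$ on $V_1^*$. Let $\nu^{(1)}$ be the uniform probability measure on
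\[
Z\times\prod_{l\le m}I(s_{m-l}^3)^{Y_l}.
\]

For $l=2,\ldots,m$ in turn, apply Theorem~\ref{thm:ext} to $V_{l-1}$, $V_0$ and $\nu^{(l-1)}$, with $s=s_{m-l}$ and $\beta=10^{-(l-1)}$. Denote the resulting space and measures by $V_l$, $\nu^{(l)}$ and $\mu_l^+$. We obtain linear maps
\[
H_m:=V_m\longrightarrow V_{m-1}\longrightarrow\cdots\longrightarrow V_1
\]
that fix $V_0$ pointwise. We pull functionals back along these maps without changing notation. Put
\[
\mu_{m,l}=4\mu_l'+\mu_l^+\qquad(l\le m),
\]
omitting the second term when $l=1$. The required bound on the masses holds. Every functional in $\supp\mu_{m,l}$ restricts on $V_0$ to an element of $Y_l\cup\{0\}$. By repeated use of Theorem~\ref{thm:ext}(a), every $x\in\supp\nu^{(l)}$ satisfies
\begin{equation}\label{eq:atoms}
|x|_{\mu_i'}\le s_{m-i}^3\quad(i\le m),\qquad|x|_{\mu_{m,i}}\le3s_{m-i}\quad(i\le l).
\end{equation}
The second expression makes sense because the functionals in $\supp\mu_{m,i}$ factor through $V_i$.

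To verify (\ref{eq:inv}), let $i<l\le m$ and $\|z\|_{\mu_{m,l}}\le1$. Then $\|z\|_{\mu_l'}\le1/2$ and $\|z\|_{\mu_l^+}\le1$. By Theorem~\ref{thm:ext}(b), the image of $z$ in $V_{l-1}$ is $x_0+w$, where $x_0\in V_0$ and $w$ is a sum of at most $s_{m-l}^{-2}$ elements of $\pm\supp\nu^{(l-1)}$. By (\ref{eq:atoms}) and (\ref{eq:delta}),
\[
\|x_0\|_{\mu_{m+1,l}}=\|x_0\|_{\mu_l'}\le\tfrac12+C^{1/2}s_{m-l}\le1 .
\]
The inductive hypothesis applies to $x_0$. Together with (\ref{eq:atoms}) and (\ref{eq:scales}), it gives
\[
|z|_{\mu_{m,i}}\le(M-m)s_{l-i}^{1/2}+3s_{m-i}s_{m-l}^{-2}\le(M-m+1)s_{l-i}^{1/2}.
\]
This completes the induction. We now check (a)--(c), keeping the notation of the step that produced $H_m$.

\medskip
(a) If $x\in U_{m+1}$, then (\ref{eq:inv}) at stage $m+1$ gives
\begin{equation}\label{eq:tiny}
\|y(x)\|\le Ms_{m-l}^{10}\qquad(y\in Y_l,\ l\le m).
\end{equation}
In particular, $\|x\|_{\mu_m}\le C^{1/2}M\delta^{10}\le\varepsilon$.

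(b) Let $\nu_m$ be the law of $\sum_{i=1}^R\epsilon_ix_i$, where the $\epsilon_i$ are lazy signs, the $x_i$ have law $\nu^{(m)}$, and all are independent. By (\ref{eq:atoms}), every such sum has $\|\cdot\|_{\mu_m}\le3RC^{1/2}\delta\le1$. So $\nu_m$ is supported on $U_m$. By (\ref{eq:cos}),
\[
0\le\hat\nu_m(\theta)=\Big(\int\frac{1+\re e(\theta(x))}2\,d\nu^{(m)}(x)\Big)^R\le\exp\big(-4R\|\theta\|_{\nu^{(m)}}^2\big).
\]
Suppose that $\hat\nu_m(\theta)>1/2$. Then $\|\theta\|_{\nu^{(m)}}\le10^{-M}\le10^{-m}$. Applying Theorem~\ref{thm:ext}(c) $m-1$ times, we find $\chi\in V_1^*$ that agrees with $\theta$ on $V_0$ and satisfies $\|\chi\|_{\nu^{(1)}}\le1/10$.

By (\ref{eq:bias}), $\chi$ vanishes on $Z$, since otherwise it would be uniformly distributed under $\nu^{(1)}$. By Lemma~\ref{lem:sparse}, its coefficients $c_{l,y}$ on $\F^{Y_l}$ satisfy $\sum_{y\in Y_l}|c_{l,y}|\le s_{m-l}^{-6}$. For $x\in U_{m+1}$, it follows from (\ref{eq:tiny}) that
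\[
\|\theta(x)\|=\Big\|\sum_{l\le m}\sum_{y\in Y_l}c_{l,y}\,y(x)\Big\|\le\sum_{l\le m}Ms_{m-l}^4\le M^2\delta^4\le\varepsilon .
\]

(c) A standard basis vector has $\|\cdot\|_{\mu_M}\le\sqrt{40}\,\delta\le1$. On $H_M$, each step of the induction doubles $\|\cdot\|_{\mu_{m,1}}$. Thus $x\in U_1\cap H_M$ implies $\|x\|_{\mu_{M,1}}\le1$. By (\ref{eq:base}), $x$ has at most $s_{M-1}^{-2}\le\varepsilon N$ non-zero coordinates.
\end{proof}

\section{Application II: The Bochner and L\'evy properties}\label{sect:group}

For each $M\ge2$, apply Theorem~\ref{thm:chain} with $\varepsilon=\varepsilon_M:=4^{-M}$. Denote the resulting objects by $q_M$, $N_M$, $H_l^M$, $\mu_l^M$, $U_l^M$ and $\nu_l^M$. In the $M$-th coordinate, $e(\cdot)$ and $\|\cdot\|$ refer to the prime $q_M$. For $l>M$, put $H_l^M=U_l^M=\{0\}$ and $\mu_l^M=0$. The sets $U_l^M$ are symmetric, and $U_{l+1}^M+U_{l+1}^M\subseteq U_l^M$ by Theorem~\ref{thm:chain}(a). Therefore
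\[
G=\Big\{x\in\prod_{M\ge2}H_1^M\ \Big|\ \text{for every $l$, $x_M\in U_l^M$ for all but finitely many $M$}\Big\}
\]
is a group, and the sets $W_l=G\cap\prod_MU_l^M$ form a neighborhood base at $0$ for a metrizable group topology on it. Note that $x\in W_l$ implies $x_M=0$ for all $M<l$.

Let $D=\bigoplus_MH_1^M$, and let $P_n\colon G\to D$ be the map that replaces the coordinates with index $M>n$ by zero. Then $P_n(W_l)\subseteq W_l$, and $P_nx\to x$ for every $x\in G$.

\begin{lemma}\label{lem:polish}
The group $G$ is Polish. For every $l$, there is a continuous positive definite function $\varphi_l\colon G\to[0,1]$ such that $\varphi_l(0)=1$ and $\{\varphi_l>1/2\}\subseteq W_l$.
\end{lemma}

\begin{proof}
The countable subgroup $D$ is dense. A Cauchy sequence $(x^n)$ is eventually constant in each coordinate; let $x$ be its coordinatewise limit. For every $l$, we have $x-x^n\in\prod_MU_l^M$ for large $n$. It follows that $x\in G$ and $x^n\to x$. Thus $G$ is Polish.

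Define $\varphi_l^M$ on $H_l^M$ by
\[
\varphi_l^M(x)=\exp\Big(-\int\big(1-\re e(y(x))\big)\,d\mu_l^M(y)\Big),
\]
and extend it by zero to $H_1^M$. The exponential of a positive definite function is positive definite, and so is an extension by zero from a subgroup. Hence $\varphi_l(x)=\prod_M\varphi_l^M(x_M)$ is positive definite. If $\varphi_l(x)>1/2$, then $x_M\in U_l^M$ for all $M$, by (\ref{eq:cos}). If $l'>l$, then by (\ref{eq:cos}) and Theorem~\ref{thm:chain}(a),
\[
\varphi_l\ge\exp\Big(-2\pi^2\sum_{M\ge l'}\varepsilon_M^2\Big)\quad\text{on }W_{l'}.
\]
So $\varphi_l$ is continuous at $0$, and therefore everywhere.
\end{proof}

Let $K=\prod_M(H_1^M)^*$, the compact dual of the discrete group $D$. Restriction to $D$ is a continuous injection $\hat G\to K$, by which we regard $\hat G$ as a subset of $K$. The sets
\[
B_l=\{\theta\in K\mid\|\theta_M(x)\|\le\varepsilon_M\text{ for all $M$ and all }x\in U_{l+1}^M\}
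\]
are closed in $K$. For $l'>l$, the characters in $B_l$ differ from $1$ by at most $2\pi\sum_{M\ge l'}\varepsilon_M$ on $D\cap W_{l'}$. They therefore extend to an equicontinuous family of characters of $G$. On such a family, pointwise convergence on $D$ and the compact-open topology coincide. Thus $B_l$ is a compact subset of $\hat G$, with the same topology as in $K$.

\begin{proposition}\label{prop:bochner}
Let $\lambda$ be a Borel probability measure on $K$ such that $\re\hat\lambda\ge1-\gamma$ on $D\cap W_l$. Then $\lambda(B_l)\ge1-2\gamma$. Consequently, $G$ has the Bochner property.
\end{proposition}

\begin{proof}
The product of the measures $\nu_l^M$ with $l<M\le n$ is supported on $D\cap W_l$. Integrating $\hat\lambda$ against it and letting $n\to\infty$, we obtain
\[
\int_K\prod_{M>l}\hat\nu_l^M(\theta_M)\,d\lambda(\theta)\ge1-\gamma .
\]
The integrand lies in $[0,1]$, and by Theorem~\ref{thm:chain}(b), it is at most $1/2$ outside $B_l$. This proves the first statement.

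Let $\varphi$ be a continuous positive definite function on $G$ with $\varphi(0)=1$. By Bochner's theorem for discrete groups, $\varphi|_D=\hat\lambda$ for a probability measure $\lambda$ on $K$. By the first statement, $\lambda(B_l)\to1$. Hence $\lambda$ defines a Radon measure on $\hat G$. Its Fourier transform is continuous on the metrizable group $G$, by dominated convergence, and it agrees with $\varphi$ on the dense subgroup $D$.
\end{proof}

\begin{proposition}\label{prop:levy}
The group $G$ has the L\'evy property.
\end{proposition}

\begin{proof}
Suppose that $\hat m_i\to\hat m$ pointwise. By Proposition~\ref{prop:bochner}, Fubini's theorem and dominated convergence,
\begin{equation}\label{eq:conv}
\int f\,dm_i\longrightarrow\int f\,dm
\end{equation}
for every continuous positive definite function $f$. A product of translates of the functions $\varphi_l$ is a matrix coefficient of a continuous unitary representation, and hence a linear combination of continuous positive definite functions. So (\ref{eq:conv}) holds on the uniformly closed unital real algebra $\mathcal A$ generated by these translates. By the Weierstrass theorem, $\mathcal A$ is closed under composition with continuous real functions.

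Let $O\subseteq G$ be open and non-empty. For $a\in O$, choose $l$ with $a+W_l\subseteq O$, and put
\[
f_a(x)=\max(\varphi_l(x-a)-\tfrac12,0).
\]
Then $f_a\in\mathcal A$, $f_a(a)>0$, and $f_a$ vanishes outside $O$. There are points $a_1,a_2,\ldots$ such that the sets $\{f_{a_j}>0\}$ cover $O$. The functions $\min(1,n\sum_{j\le n}f_{a_j})$ belong to $\mathcal A$ and increase to the indicator of $O$. Therefore $\liminf m_i(O)\ge m(O)$, and $m_i\to m$ weakly by the portmanteau theorem.
\end{proof}

\begin{proposition}\label{prop:refl}
The group $G$ is Pontryagin reflexive.
\end{proposition}

\begin{proof}
Since $G$ is metrizable, compact subsets of $\hat G$ are equicontinuous, and the evaluation map $\alpha$ from $G$ to its bidual is continuous. Given $l$, write $\varphi_l=\hat\lambda$, and choose $l'$ with $\lambda(B_{l'})\ge9/10$. If $|\chi(x)-1|<1/4$ for all $\chi\in B_{l'}$, then $\varphi_l(x)>1/2$, so $x\in W_l$. Hence $\alpha$ is a topological embedding. Its image is closed, because $G$ is complete.

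The maps $P_n$ are equicontinuous, so they converge to the identity uniformly on compact subsets of $G$. Thus $\chi\circ P_n\to\chi$ in $\hat G$, uniformly for $\chi$ in any compact set. Let $\zeta$ be a continuous character of $\hat G$. The characters $\zeta_n(\chi)=\zeta(\chi\circ P_n)$ converge to $\zeta$ in the bidual. Each $\zeta_n$ factors through the dual of the finite group $P_n(G)$, and so it belongs to $\alpha(G)$. Therefore $\zeta\in\alpha(G)$.
\end{proof}

We can now prove the results stated in section~\ref{sect:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $G_0$ be the closure in $G$ of $D_0=\bigoplus_MH_M^M$. If the Fourier transforms of measures on $G_0$ converge on $\hat G_0$, then they converge on the restrictions of the characters of $G$. So $G_0$ inherits the L\'evy property from $G$.

Let $\lambda_M$ be the uniform probability measure on the $N_M$ functionals $x\mapsto\frac{q_M-1}2x_a$ of $H_M^M$, and let $\lambda=\bigotimes_M\lambda_M$. This is a measure on the compact dual $K_0$ of the discrete group $D_0$. By Theorem~\ref{thm:chain}(c),
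\[
|1-\hat\lambda(x)|\le\sum_M|1-\hat\lambda_M(x_M)|\le2\sum_{M\ge l}\varepsilon_M\qquad(x\in D_0\cap W_l).
\]
Thus $\hat\lambda$ is a continuous, and hence uniformly continuous, positive definite function on $D_0$. It extends to one on $G_0$.

If this extension were represented by a measure on $\hat G_0$, then the image of that measure in $K_0$ would be $\lambda$, by uniqueness of Fourier transforms. Some $\theta\in\supp\lambda$ would then be continuous on $D_0$. But for each $M$ there is a standard basis vector $b_M\in H_M^M$ at which $\theta$ takes the value $e(\frac{q_M-1}2)$, whose real part is negative. By Theorem~\ref{thm:chain}(c), $b_M\in W_M$, so $b_M\to0$. This is a contradiction, and $G_0$ fails the Bochner property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:polish} and Propositions~\ref{prop:bochner}--\ref{prop:refl}, $G$ is a reflexive Polish group with the Bochner and L\'evy properties. The direct sum of the cyclic representations associated with the functions $\varphi_l$ is a topological embedding of $G$ into the unitary group of a separable Hilbert space. Its image is closed, because $G$ is complete. If $G$ were nuclear, then by Theorem~\ref{thm:Ban}, all its subgroups would have the Bochner property, contrary to Theorem~\ref{thm:sub}.
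\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(a) Apply Proposition~\ref{prop:bochner} to the images of the measures in $K$.

(b) Let $\gamma>0$. The closed sets
\[
F_n=\{x\in G\mid1-\re\hat\lambda_i(x)\le\gamma\text{ for all }i\ge n\}
\]
cover the non-empty open set $\{1-\re\hat\lambda<\gamma\}$. By the Baire category theorem, some $F_n$ has an interior point. Since $(1-\re\hat\lambda_i)^{1/2}$ is even and subadditive, $1-\re\hat\lambda_i\le4\gamma$ on the neighborhood $F_n-F_n$ of $0$ for all $i\ge n$. Thus the functions $\hat\lambda,\hat\lambda_1,\hat\lambda_2,\ldots$ are equicontinuous at $0$.

By Proposition~\ref{prop:bochner}, the measures $\lambda,\lambda_1,\lambda_2,\ldots$ give mass at most $\gamma$ to the complement of some $B_l$. Their images in $K$ converge weakly, because the Fourier transforms converge on $D$. Given a continuous $f\colon\hat G\to[-1,1]$, extend $f|_{B_l}$ to a continuous function $K\to[-1,1]$. Comparing $f$ with this extension gives
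\[
\limsup_i\Big|\int f\,d\lambda_i-\int f\,d\lambda\Big|\le4\gamma .
\]
Since $\gamma$ was arbitrary, $\lambda_i\to\lambda$ weakly.
\end{proof}

\end{document}
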